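\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\lD}{\underline{\mathcal D}}
\newcommand{\uD}{\overline{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dimensions of localized level sets]{The possible dimensions of localized level sets of almost additive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\phi_n)$ be an $\R^d$-valued almost additive potential on a mixing subshift of finite type with a weak Gibbs metric, and let $\D$ be its Hausdorff spectrum. We study the set of points $x$ at which $\phi_n(x)/n$ converges to $\xi(x)$. For every compact set $R\subset\R^d$ we determine all the pairs of Hausdorff and packing dimensions that this set can have when $\xi$ is continuous with range $R$. It follows that the variational formula of Barral and Qu holds for all continuous $\xi$ with values in the domain of $\D$ if and only if $\D$ is continuous. Otherwise the dimension is not even a Borel function of $\xi$. The formula can fail for the doubling map with $C^\infty$ data. Our lower bound also has versions for targets of Baire class one, for nonlinear functionals of the empirical measures, and for self-affine Sierpinski sponges.
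\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$, and let $\M$ be the set of its invariant Borel probability measures. A sequence $\Phi=(\phi_n)_{n\ge1}$ of continuous maps from $X$ to $\R^d$ is an \emph{almost additive potential} if
$$
C(\Phi):=\sup_{n,p\ge 1}\|\phi_{n+p}-\phi_n-\phi_p\circ T^n\|_\infty<\infty .
$$
Put $\Phi_*(\mu)=\lim_n n^{-1}\int\phi_n\,d\mu$ and $L_\Phi=\Phi_*(\M)$. A \emph{target} $\xi:X\to\R^d$ defines the localized level set
$$
E_\Phi(\xi)=\Big\{x\in X:\ \lim_{n\to\infty}\frac{\phi_n(x)}n=\xi(x)\Big\}.
$$

Suppose that $X$ is a mixing subshift of finite type with a weak Gibbs metric, or a conformal repeller. For a constant target $\alpha\in L_\Phi$, the dimension $\D(\alpha)$ of $E_\Phi(\alpha)$ is given by a conditional variational principle \cite{FFW,BSS,FLW,Ol,BQ}. Barral and Qu \cite{BQ} asked for the dimension when $\xi$ is continuous. For $d=1$ and $\xi(X)\subset L_\Phi$ they proved that
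\begin{equation}\label{formula}
\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)=\max\{\D(\alpha):\alpha\in\xi(X)\}.
\end{equation}
For general $d$ they obtained \eqref{formula} under the additional hypothesis that the maximum can be approached by values of $\xi$ in the relative interior $\mathrm{ri}(L_\Phi)$. The scalar problem was later treated for $\beta$-transformations in \cite{TWWX}. We know of no work deciding whether the additional hypothesis is needed, or what happens without it.

We show that \eqref{formula} is false in general, and we find what replaces it. Set $\D=-\infty$ outside $L_\Phi$. For a nonempty compact set $R\subset\R^d$ define
\begin{equation}\label{twonumbers}
\lD(R)=\sup_{O}\ \inf_{\alpha\in O}\D(\alpha),\qquad \uD(R)=\max_{\alpha\in R}\D(\alpha),
\end{equation}
where $O$ runs over the nonempty relatively open subsets of $R$. Suppose that $L_\Phi$ is not a point, and let $\xi$ run over the continuous targets with range $R$ for which $E_\Phi(\xi)\ne\emptyset$. Then the pairs $(\dim_HE_\Phi(\xi),\dim_PE_\Phi(\xi))$ fill exactly the triangle
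$$
\{(s,t):\ \max(0,\lD(R))\le s\le t\le\uD(R)\}.
$$
Nothing is assumed about $d$ or about the position of $R$ relative to $L_\Phi$. When $\lD(R)=\uD(R)$, this computes both dimensions. When $\lD(R)<\uD(R)$, we prove that neither dimension is a Borel function of $\xi$, which rules out formulas of the usual thermodynamic kind.

As a geometric illustration, consider the doubling map. There are $C^\infty$ maps $\varphi,\xi$ from the circle to $\R^2$ such that every value of $\xi$ is a Birkhoff average of $\varphi$, the right-hand side of \eqref{formula} exceeds $0.99$, and the localized level set has packing dimension $0$. In the positive direction, we prove the Hausdorff dimension part of \eqref{formula} for all scalar potentials on self-affine Sierpinski sponges.

Section~\ref{main} contains the definitions and the results on subshifts, and Section~\ref{geo} the geometric results. The proofs occupy Sections~\ref{prelim} to~\ref{pfgeo}.

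\section{Definitions and main results}\label{main}

\subsection{Definitions}

\subsubsection{The symbolic space and its metric}
Let $(\Sigma,T)$ be a one-sided topologically mixing subshift of finite type on $\{1,\dots,m\}$, $m\ge2$. We write $x|_n=x_1\cdots x_n$, and $[w]$ for the cylinder of an admissible word $w$. Every nonempty clopen subset of $\Sigma$ is a Cantor set.

As in \cite{BQ}, fix a real-valued almost additive potential $\Psi=(\psi_n)$ with $\max\psi_1+C(\Psi)<0$, and put $\Psi[w]=\sup_{[w]}e^{\psi_{|w|}}$, with $\psi_0=0$. The distance between two distinct points is $\Psi[w]$, where $w$ is their longest common prefix. Dimensions refer to this metric, and the empty set has dimension $-\infty$.

\subsubsection{The spectrum}
Let $h(\mu)$ be the entropy of $\mu\in\M$, and put
$$
\lambda(\mu)=-\Psi_*(\mu)>0,\qquad \Delta(\mu)=\frac{h(\mu)}{\lambda(\mu)},\qquad \M_s=\{\mu\in\M:\Delta(\mu)\ge s\}.
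$$
Fix an almost additive potential $\Phi$ with values in $\R^d$, and let
\begin{equation}\label{spectrum}
\D(\alpha)=\max\{\Delta(\mu):\mu\in\M,\ \Phi_*(\mu)=\alpha\}\qquad(\max\emptyset=-\infty).
\end{equation}
The maps $\Phi_*$ and $\lambda$ are continuous and affine, and $h$ is upper semi-continuous and affine. So the sets $\M_s$ and $\{\D\ge s\}=\Phi_*(\M_s)$ are compact, and $\D$ is upper semi-continuous on $\R^d$. By \cite[Theorem 2.2 and Proposition 2.5]{BQ}, $\D(\alpha)=\dim_HE_\Phi(\alpha)$, and the restriction of $\D$ to $L_\Phi$ is continuous on $\mathrm{ri}(L_\Phi)$. It is continuous on all of $L_\Phi$ when this set is a polytope.

\subsubsection{Targets}
A target is of \emph{Baire class one} if it is a pointwise limit of continuous targets. It is of \emph{Baire class two} if it is a pointwise limit of targets of Baire class one. For a nonempty compact set $R$, let $\cS_R$ be the space of continuous maps from $\Sigma$ \emph{onto} $R$, with the uniform metric. It is complete. It is nonempty because a Cantor set maps continuously onto every nonempty compact metric space.

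\subsection{Main results on subshifts of finite type}

\begin{thm}[\bf Bounds for localized level sets]\label{bounds}\
\begin{enumerate}
\item If $\xi:\Sigma\to\R^d$ is of Baire class one and $U\subset\Sigma$ is open and nonempty, then
$$
\inf_U\D\circ\xi\le\dim_H(E_\Phi(\xi)\cap U)\le\dim_P(E_\Phi(\xi)\cap U)\le\sup_U\D\circ\xi .
$$
\item If $\xi$ is continuous with range $R$, then
\begin{equation}\label{twosided}
\lD(R)\le\dim_HE_\Phi(\xi)\le\dim_PE_\Phi(\xi)\le\uD(R).
\end{equation}
Moreover, for either dimension and every nonempty open set $U$,
\begin{equation}\label{local}
\inf\{\dim(E_\Phi(\xi)\cap U'):\ \emptyset\ne U'\subset U,\ U'\text{ open}\}=\inf_U\D\circ\xi .
\end{equation}
\item If $L_\Phi$ is not a point, there is a target $\xi:\Sigma\to L_\Phi$ of Baire class two with $E_\Phi(\xi)=\emptyset$.
\end{enumerate}
\end{thm}

\begin{thm}[\bf All the possible dimensions]\label{triangle}
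Assume that $L_\Phi$ is not a point, and let $R\subset\R^d$ be compact and nonempty.
\begin{enumerate}
\item For $\xi$ in a dense $G_\delta$ subset of $\cS_R$, both dimensions of $E_\Phi(\xi)$ equal $\lD(R)$.
\item If $\max(0,\lD(R))\le s\le t\le\uD(R)$, then the targets with $\dim_HE_\Phi(\xi)=s$ and $\dim_PE_\Phi(\xi)=t$ are dense in $\cS_R$.
\item If $\lD(R)<\uD(R)$, then for either dimension the set
$$\{\xi\in\cS_R:\dim E_\Phi(\xi)<\uD(R)\}$$
is not analytic. In particular it is not Borel.
\end{enumerate}
\end{thm}

\begin{coro}[\bf Validity of the variational formula]\label{dichotomy}
The following are equivalent.
\begin{enumerate}
\item The restriction of $\D$ to $L_\Phi$ is continuous.
\item Formula \eqref{formula} holds for every continuous $\xi:\Sigma\to L_\Phi$.
\item $\dim_HE_\Phi(\xi)=\dim_PE_\Phi(\xi)$ for every continuous $\xi:\Sigma\to L_\Phi$.
\item The function $\xi\mapsto\dim_HE_\Phi(\xi)$ is Borel on $C(\Sigma,L_\Phi)$.
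\end{enumerate}
\end{coro}

\begin{coro}\label{polytope}
Let $L\subset\R^d$ be nonempty, compact and convex. Formula \eqref{formula} holds for all $(\Sigma,\Psi,\Phi)$ with $L_\Phi=L$ and all continuous $\xi:\Sigma\to L$ if and only if $L$ is a polytope.
\end{coro}

Our proofs use no concavity of the spectrum, so they apply to nonlinear problems too. Let $\delta_{x,n}=\frac1n\sum_{k<n}\delta_{T^kx}$, and let $V(x)\subset\M$ be the compact set of limit points of this sequence. Given a continuous map $\pi$ from $\M$ to a metric space $Y$, and $\xi:\Sigma\to Y$, put
$$
E_\pi(\xi)=\{x\in\Sigma:\ \pi(\mu)=\xi(x)\text{ for all }\mu\in V(x)\}.
$$

\begin{thm}[\bf General functionals]\label{general}
Replace $\R^d$, $\Phi_*$, $L_\Phi$ and $E_\Phi$ by $Y$, $\pi$, $\pi(\M)$ and $E_\pi$, including in \eqref{spectrum}. Then Theorem~\ref{bounds}(1),(2) for continuous targets and Theorem~\ref{triangle}(1),(2) remain true.
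\end{thm}

This covers quotients of potentials in any dimension, the deformed averages of Olsen \cite{Ol}, and the V-statistics of Fan, Schmeling and Wu \cite{FSW}. With $\pi$ the identity, it describes the points $x$ that are generic for a prescribed measure $\xi(x)$.

\begin{rem}
(1) Theorem~\ref{bounds} contains \cite[Theorem 2.3]{BQ}. That theorem assumes that $R$ lies in the affine hull of $L_\Phi$, and its lower bound is $\sup\{\D(\alpha):\alpha\in R\cap\mathrm{ri}(L_\Phi)\}$. Each such $\alpha$ is a continuity point of $\D|_R$, so $\D(\alpha)\le\lD(R)$. When $R$ lies in the relative boundary of $L_\Phi$, the earlier bound gives nothing, whereas $\lD(R)$ is optimal for every $R$.

(2) Discontinuous entropy spectra were first constructed by Wolf \cite{W}, for a Lipschitz potential with $d=2$. Hou, Lin and Tian \cite{HLT} have characterized the entropy spectra of continuous vector-valued potentials. These papers concern constant targets. Corollary~\ref{polytope} is a counterpart of the theorem of Gale, Klee and Rockafellar \cite{GKR} on the continuity of concave functions.

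(3) When $\lD(R)<\uD(R)$ we give no formula for an individual target, and Theorem~\ref{triangle}(3) explains why. It excludes every expression built from continuous functionals of $\xi$ by countably many limits, suprema and infima. It also excludes every Legendre-type expression $\inf_{q\in Q}\tau(q,\xi)$ with $Q$ Polish and $\tau$ Borel, since the strict sublevel sets of such a function are analytic. By contrast, Hausdorff dimension is a Borel function on the space of compact subsets of a Euclidean space, although packing dimension is not \cite{MM}.
\end{rem}

\begin{rem}
Choosing the next measure according to the prefix already built is the idea of \cite{BQ}, and concatenation of typical words is used in \cite{FFW,FLW}. We combine them with estimates that are uniform over $\M$ and with a pointwise convergent selection of measures. This removes the need to work in $\mathrm{ri}(L_\Phi)$. The proof of Theorem~\ref{triangle}(3) adapts Hurewicz's argument for families of compact sets; see \cite[Section 27]{Ke}.
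\end{rem}

\section{Geometric results}\label{geo}

Each system $(J,g)$ below has a continuous surjective coding $\chi:\Sigma\to J$ with $\chi\circ T=g\circ\chi$. Given an almost additive potential $\Phi$ on $J$, we define $\D$ by \eqref{spectrum} for the lifted potential $\widetilde\Phi=(\phi_n\circ\chi)$, and we write $L_\Phi=L_{\widetilde\Phi}$.

\subsection{Conformal repellers}
For a topologically mixing $C^1$ conformal repeller, $\chi$ comes from a Markov partition, and $\Psi$ is the sequence of Birkhoff sums of $-\log|g'|\circ\chi$.

\begin{thm}\label{repeller}
Let $(J,g)$ be such a repeller, and let $\xi:J\to\R^d$ be continuous with range $R$. Then \eqref{twosided} holds. In particular \eqref{formula} holds if $R\subset L_\Phi$ and $\D|_R$ is continuous.
\end{thm}

The failure of \eqref{formula} is caused neither by the disconnectedness of $\Sigma$ nor by a lack of smoothness.

\begin{thm}\label{smooth}
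Let $g(x)=2x$ on $\TT=\R/\mathbb Z$, and let $\eps>0$. There are a $C^\infty$ map $\varphi:\TT\to\R^2$, with Birkhoff sums $\Phi$, and an arc $R\subset L_\Phi$ with $\uD(R)>1-\eps$, having the following property. Whenever $0\le s\le t\le\uD(R)$, some $C^\infty$ map $\xi$ from $\TT$ onto $R$ satisfies $\dim_HE_\Phi(\xi)=s$ and $\dim_PE_\Phi(\xi)=t$.
\end{thm}

\begin{rem}
Here $\varphi$ cannot be real analytic. Gao and Shen \cite{GS} proved that the maximizing measures of a real analytic function on $\TT$ have zero entropy, unless the function is cohomologous to a constant. Applied to the linear forms supporting $L_\Phi$, this shows that for analytic $\varphi$ the spectrum vanishes on the relative boundary of $L_\Phi$. Being nonnegative and upper semi-continuous, it is then continuous on $L_\Phi$.
\end{rem}

\subsection{Self-affine Sierpinski sponges}
Let $2\le m_1\le\dots\le m_r$ be integers, and let $g=\mathrm{diag}(m_1,\dots,m_r)$ act on $\TT^r$. Choose a set $\A\subset\prod_i\{0,\dots,m_i-1\}$ of at least two digits, and put
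$$
\Sigma=\A^{\N},\qquad \chi(x)=\Big(\sum_{k\ge1}x_k^{(i)}m_i^{-k}\Big)_{1\le i\le r},\qquad J=\chi(\Sigma).
$$
Let $\tau_i$ be the map that keeps the first $i$ coordinates of each digit. Put $\theta_i=1/\log m_i$ and $\theta_{r+1}=0$. In \eqref{spectrum} we now use the weighted entropy of \cite{KP,BF},
$$
\Delta(\mu)=\sum_{i=1}^r(\theta_i-\theta_{i+1})\,h(\tau_i\mu).
$$

\begin{thm}\label{sponge}
If $\xi:J\to\R^d$ is continuous with range $R$, then
$$\lD(R)\le\dim_HE_\Phi(\xi)\le\uD(R).$$
If $R\subset L_\Phi$ and $L_\Phi$ is a polytope (as it is when $d=1$), then $\dim_HE_\Phi(\xi)=\uD(R)$.
\end{thm}

For constant targets on self-affine symbolic spaces, this is due to Barral and Feng \cite{BF}. The non-conformal examples in \cite{BQ} are products of conformal systems, with potentials and targets that split accordingly.

\section{Preliminary results}\label{prelim}

By Cuneo's theorem \cite[Theorem 1.2]{C}, an almost additive potential differs by a uniform $o(n)$ from the Birkhoff sums of a continuous function. Thus $\phi_n=S_n\varphi+o(n)$ and $\psi_n=-S_nu+o(n)$ with $\varphi$ and $u$ continuous. Hence $\Phi_*(\mu)=\int\varphi\,d\mu$, $\lambda(\mu)=\int u\,d\mu$, and $E_\Phi(\xi)=E_\pi(\xi)$ for $\pi=\Phi_*$. Until the end of Section~\ref{pftriangle} we write $E(\xi)=E_\pi(\xi)$, and $\pi$ is an arbitrary continuous map unless we say otherwise. In this way Theorem~\ref{general} is proved along with the others.

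The balls about $x$ are the cylinders $[x|_n]$, and $-\log\Psi[x|_n]=S_nu(x)+o(n)$ is comparable to $n$. So the lower and upper local dimensions of a probability measure $\nu$ at $x$ are the lower and upper limits of
\begin{equation}\label{locdim}
\frac{-\log\nu[x|_n]}{S_nu(x)}.
\end{equation}
We use the following standard facts; see \cite[Proposition 2.3]{F}, whose proof applies to $\Sigma$. If the lower (resp.\ upper) local dimension is at most $s$ throughout a set $B$, then $\dim_HB\le s$ (resp.\ $\dim_PB\le s$). If it is at least $s$ throughout a Borel set $B$ of positive measure, then $\dim_HB\ge s$ (resp.\ $\dim_PB\ge s$).

Fix a dense sequence $(f_k)$ in the unit ball of $C(\Sigma)$. The norm $\|\sigma\|=\sum_k2^{-k}|\int f_k\,d\sigma|$ on signed measures induces the weak-star topology on probability measures.

\subsection{An upper bound}
The following is a variant of \cite[Proposition 5.1]{BQ}. Its proof uses the mixture of Markov measures familiar from universal coding.

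\begin{prop}\label{upper}
For any target $\xi$ and any $B\subset E(\xi)$, we have $\dim_PB\le\sup_B\D\circ\xi$.
\end{prop}

\begin{proof}
Consider the Markov kernels $p(b\mid w)$ on $\Sigma$, of any order $k=|w|\ge1$, that give positive rational probability to each admissible transition. There are countably many. Let $\nu_p$ be the associated Markov measure with uniform initial distribution, and put $I_p(x)=-\log p(x_{k+1}\mid x_1\cdots x_k)$. Then $-\log\nu_p[x|_n]=S_nI_p(x)+O(1)$. Also $\inf_p\int I_p\,d\mu=h(\mu)$ for $\mu\in\M$, because $h(\mu)$ is the decreasing limit of the conditional entropies of $x_{k+1}$ given $x|_k$.

Let $\nu$ be a convex combination of all the $\nu_p$ with positive weights. Given $x\in B$, choose a subsequence along which \eqref{locdim} tends to its upper limit and $\delta_{x,n}$ tends to some $\mu\in V(x)$. This upper limit is at most $\int I_p\,d\mu/\lambda(\mu)$ for every $p$. So it is at most $\Delta(\mu)\le\D(\xi(x))$.
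\end{proof}

\subsection{Typical words}
Call a word $w$ a \emph{loop} if it begins with $1$ and $w1$ is admissible. Loops can be concatenated freely.

\begin{lem}\label{blocks}
There are an integer $n_0$ and a sequence $\eps_n\to0$ with the following property. For all $n\ge n_0$ and all $\mu\in\M$, there is a set $W_n(\mu)$ of loops of length $n$ such that
\begin{equation}\label{typical}
\#W_n(\mu)\ge e^{n(h(\mu)-\eps_n)},\qquad \|\delta_{x,n}-\mu\|\le\eps_n\ \text{ whenever }x|_n\in W_n(\mu).
\end{equation}
\end{lem}

\begin{proof}
First fix $\mu$ and $\eps>0$. Ergodic measures are entropy dense \cite{EKW}: there is an ergodic $\mu'$ with $\|\mu'-\mu\|<\eps/3$ and $h(\mu')>h(\mu)-\eps/3$. By mixing there is $p$ such that every admissible word $w$ extends to a loop $w'ww''$ with $|w'|=|w''|=p$. By the Birkhoff and Shannon--McMillan--Breiman theorems, for large $n$ the points $y$ with
$$
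\|\delta_{y,n-2p}-\mu'\|<\eps/3,\qquad \mu'[y|_{n-2p}]\le\tfrac12e^{-n(h(\mu)-\eps)}
$$
form a set of $\mu'$-measure at least $1/2$. They therefore have at least $e^{n(h(\mu)-\eps)}$ different prefixes $w$ of length $n-2p$. Extend each of these to a loop. For $x\in[w'ww'']$ and $y\in[w]$, the distance $\|\delta_{x,n}-\delta_{y,n-2p}\|$ tends to $0$ uniformly as $n\to\infty$. This gives \eqref{typical}, with $\eps$ in place of $\eps_n$, for all large $n$.

Next cover $\M$ by finitely many sets of diameter less than $\eps$. In each set choose a measure whose entropy is within $\eps$ of the supremum over that set, and use its loops for all the measures in the set. Then \eqref{typical} holds with $2\eps$ for all $\mu$ and all $n\ge n(\eps)$. Finally let $\eps$ tend to $0$ slowly enough with $n$.
\end{proof}

\subsection{Moran sets}
Fix the sets $W_n(\mu)$ once and for all. Call a nonempty word $v$ a \emph{root} if $v1$ is admissible. Every nonempty open set strictly contains the cylinder of a root. Given a root $v$, put $\ell_j=n_0+j$ and $N_j=|v|+\ell_1+\dots+\ell_j$. Note that $\ell_{j+1}/N_j\to0$.

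Suppose that a measure $\mu_w\in\M$ is assigned to each admissible word $w$ beginning with $v$. For $x\in[v]$ write $\mu_j(x)=\mu_{x|_{N_{j-1}}}$. The associated \emph{Moran set} is the nonempty compact set
$$
K=\{x=vw_1w_2\cdots:\ w_j\in W_{\ell_j}(\mu_j(x))\text{ for all }j\ge1\}.
$$

\begin{prop}\label{moran}
Let $\bar\mu_j(x)=\sum_{i\le j}\ell_i\mu_i(x)/\sum_{i\le j}\ell_i$.
\begin{enumerate}
\item For $x\in K$ and $N_j\le n<N_{j+1}$, we have $\|\delta_{x,n}-\bar\mu_j(x)\|\to0$ as $n\to\infty$. In particular, if $\mu_j(x)\to\mu$, then $V(x)=\{\mu\}$.
\item If $s\ge 0$ and $\liminf_j\Delta(\mu_j(x))\ge s$ for all $x\in K$, then $\dim_HK\ge s$.
\end{enumerate}
\end{prop}

\begin{proof}
The measure $n\delta_{x,n}$ is the sum of the measures $\ell_i\delta_{T^{N_{i-1}}x,\ell_i}$, $i\le j$, and a positive measure of mass at most $|v|+\ell_{j+1}$. So
$$
n\|\delta_{x,n}-\bar\mu_j(x)\|\le\sum_{i\le j}\ell_i\eps_{\ell_i}+2(|v|+\ell_{j+1})=o(n).
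$$
This proves (1). Let $\nu$ be the probability measure on $K$ under which each $w_j$, given the preceding words, is uniformly distributed in $W_{\ell_j}(\mu_j(x))$. By \eqref{typical} and (1), for $x\in K$,
\begin{align*}
-\log\nu[x|_n]&\ge\sum_{i\le j}\ell_ih(\mu_i(x))-o(n)\\
&\ge s\sum_{i\le j}\ell_i\lambda(\mu_i(x))-o(n)=sS_nu(x)-o(n).
\end{align*}
This proves (2).
\end{proof}

\begin{lem}\label{thin}
Let $v$ be a root, $\mu\in\M$ and $0\le s\le t\le\Delta(\mu)$. There is a compact set $K\subset[v]$ with $\dim_HK=s$, $\dim_PK=t$ and $V(x)=\{\mu\}$ for all $x\in K$.
\end{lem}

\begin{proof}
Choose $\kappa_j\in\{s,t\}$, alternating along runs so long that the averages $\bar\kappa_j=\sum_{i\le j}\ell_i\kappa_i/N_j$ have lower limit $s$ and upper limit $t$. Build a Moran set with all $\mu_w$ equal to $\mu$, but keep only
$$
\min\big(\#W_{\ell_j}(\mu),\lceil e^{\ell_j\kappa_j\lambda(\mu)}\rceil\big)=e^{\ell_j\kappa_j\lambda(\mu)+o(\ell_j)}
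$$
words at step $j$. Every point $x$ of the resulting set $K$ has $V(x)=\{\mu\}$, so $S_nu(x)=n\lambda(\mu)+o(n)$. For the uniform product measure on $K$, the ratio \eqref{locdim} equals $\bar\kappa_j+o(1)$ when $N_j\le n<N_{j+1}$. The lower and upper local dimensions are therefore $s$ and $t$ throughout $K$.
\end{proof}

\subsection{A selection lemma}
This is a form of the classical selection of the leftmost point of a compact set.

\begin{lem}\label{selection}
Let $Z$ be a compact metric space, and let $\Gamma\subset[v]\times Z$ be a closed set that projects onto $[v]$. One can assign a point $z_w$ of the projection of $\Gamma$ on $Z$ to each admissible word $w$ beginning with $v$, so that for every $x\in[v]$ the limit $z(x)=\lim_nz_{x|_n}$ exists and $(x,z(x))\in\Gamma$.
\end{lem}

\begin{proof}
Let $q$ map a Cantor set $C\subset[0,1]$ continuously onto $Z$. Put
$$
c_w=\min\{c\in C:(y,q(c))\in\Gamma\text{ for some }y\in[w]\},\qquad z_w=q(c_w).
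$$
The sequence $c_{x|_n}$ is nondecreasing, so $z_{x|_n}$ converges. There are points $y^n\in[x|_n]$ with $(y^n,z_{x|_n})\in\Gamma$. Since $y^n\to x$ and $\Gamma$ is closed, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{bounds}}

(1) The upper bound is Proposition~\ref{upper}. For the lower bound put $s=\inf_U\D\circ\xi$. We may assume that $s\ge0$. Choose a root $v$ with $[v]\subset U$.

Suppose first that $\xi$ is continuous. Apply Lemma~\ref{selection} to
$$
\Gamma=\{(x,\mu)\in[v]\times\M_s:\ \pi(\mu)=\xi(x)\}.
$$
We obtain measures $\mu_w\in\M_s$ such that, for each $x\in[v]$, the sequence $\mu_{x|_n}$ converges to a measure in $\pi^{-1}(\xi(x))$. By Proposition~\ref{moran}, the associated Moran set lies in $E(\xi)\cap U$ and has Hausdorff dimension at least $s$.

Now let $\pi=\Phi_*$, and let $\xi$ be the pointwise limit of continuous maps $\xi_k$. Choose $n_1<n_2<\cdots$ so that $\xi_k$ oscillates by less than $1/k$ on each cylinder of length $n_k$. For $n_k\le|w|<n_{k+1}$ let $a_w$ be a value of $\xi_k$ on $[w]$, and for shorter words let $a_w=0$. Then $a_{x|_n}\to\xi(x)$ for every $x$. Let $\mu_w$ minimize $|\Phi_*(\mu)-a_w|$ over $\mu\in\M_s$. For $x\in[v]$ we have $\xi(x)\in\Phi_*(\M_s)$, and hence
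$$
|\Phi_*(\mu_{x|_n})-\xi(x)|\le2|a_{x|_n}-\xi(x)|\to0 .
$$
Since $\Phi_*$ is affine, $\Phi_*(\bar\mu_j(x))\to\xi(x)$. Proposition~\ref{moran} again shows that the Moran set lies in $E(\xi)\cap U$ and has Hausdorff dimension at least $s$.

(2) To get \eqref{twosided}, apply (1) to $U=\Sigma$ and to the sets $U=\xi^{-1}(O)$, with $O$ as in \eqref{twonumbers}. The inequality $\ge$ in \eqref{local} also follows from (1). For the reverse inequality, let $U'$ shrink to a point $x\in U$. By upper semi-continuity, the upper bound $\sup_{U'}\D\circ\xi$ tends to $\D(\xi(x))$.

(3) Choose $\alpha,\beta\in L_\Phi$, a linear form $l$ and a number $c$ with $l(\alpha)<c<l(\beta)$. The set $B$ of points $x$ such that $l(\phi_n(x))\le cn$ for all large $n$ is an $F_\sigma$, so its indicator function is of Baire class two. Put $\xi=\beta$ on $B$ and $\xi=\alpha$ elsewhere. Since $B$ contains $E_\Phi(\alpha)$ and is disjoint from $E_\Phi(\beta)$, the set $E_\Phi(\xi)$ is empty. \qed

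\section{Proof of Theorem~\ref{triangle} and its corollaries}\label{pftriangle}

\subsection{Avoiding the large values of the spectrum}
Let
$$R^+=\{\alpha\in R:\D(\alpha)>\lD(R)\}.$$
For each $c>\lD(R)$, the compact set $R\cap\{\D\ge c\}$ has empty interior in $R$. So $R^+$ is a meager $F_\sigma$ subset of $R$, and $R\setminus R^+$ is dense in $R$.

For $\mu\in\M$, the set $\{x:\mu\in V(x)\}$ is a $G_\delta$, and it is dense by Proposition~\ref{moran}(1). Choose two measures with different images under $\pi$, and let $\cN$ be the set of $x$ such that $V(x)$ does not contain both. Then $\cN$ is a meager $F_\sigma$, and it contains $E(\xi)$ for every $\xi$. By Proposition~\ref{upper}, for any $\xi:\Sigma\to R$ and $K\subset\Sigma$,
\begin{equation}\label{outside}
\xi(\cN\setminus K)\cap R^+=\emptyset\quad\Longrightarrow\quad\dim_P(E(\xi)\setminus K)\le\lD(R).
\end{equation}

\begin{lem}\label{avoid}
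Let $K\subsetneq\Sigma$ be compact, possibly empty, and let $\beta\in R$. In the nonempty complete space $\cS(K,\beta)=\{\xi\in\cS_R:\xi=\beta\text{ on }K\}$, the targets with $\xi(\cN\setminus K)\cap R^+=\emptyset$ form a dense $G_\delta$.
\end{lem}

\begin{proof}
To see that the space is nonempty, map a cylinder disjoint from $K$ onto $R$, and map its complement to $\beta$.

The set $\cN\setminus K$ is a countable union of compact nowhere dense sets $F$. The set $R^+$ is a countable union of compact sets $F'$ that are nowhere dense in $R$. The condition $\xi(F)\cap F'=\emptyset$ is open, so by Baire's theorem it suffices to show that it is dense.

Let $\xi\in\cS(K,\beta)$ and $\eps>0$. Take $n$ so large that $\xi$ oscillates by less than $\eps$ on each cylinder of length $n$, and no such cylinder meets both $F$ and $K$. In each cylinder $C$ of length $n$ that meets $F$, choose a cylinder $C'\subset C\setminus F$. Redefine $\xi$ on $C'$ as a continuous map onto $\xi(C)$. Redefine it on $C\setminus C'$ as a constant in $R\setminus F'$ within $\eps$ of $\xi(C)$. The new map belongs to $\cS(K,\beta)$, lies within $2\eps$ of $\xi$, and sends $F$ outside $F'$.
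\end{proof}

\subsection{Proof of (1) and (2)}
Part (1) follows from Lemma~\ref{avoid} with $K=\emptyset$, together with \eqref{outside} and \eqref{twosided}.

In (2) and (3) we have $\uD(R)\ge0$. Fix $\alpha\in R$ and $\mu\in\M$ with $\pi(\mu)=\alpha$ and $\Delta(\mu)=\uD(R)$.

Let $\xi_0\in\cS_R$ and $\eps>0$. Choose a cylinder $C$ on which $\xi_0$ is within $\eps$ of $\alpha$, and a root $v$ with $[v]\subsetneq C$. Let $\xi_1$ equal $\xi_0$ outside $C$, equal $\alpha$ on $[v]$, and map $C\setminus[v]$ continuously onto $\xi_0(C)$. Let $K\subset[v]$ be the set given by Lemma~\ref{thin} for $\mu$, $s$ and $t$. Then $\xi_1\in\cS(K,\alpha)$. By Lemma~\ref{avoid} and \eqref{outside}, there is $\xi\in\cS(K,\alpha)$ within $3\eps$ of $\xi_0$ such that $\dim_P(E(\xi)\setminus K)\le\lD(R)\le s$. Since $K\subset E(\xi)$, the set $E(\xi)$ has the same two dimensions as $K$. This proves (2).

\subsection{Proof of (3)}
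Here $\pi=\Phi_*$.

\emph{Step 1: a target for each compact set.} Choose $\beta_n\in R\setminus R^+$ with $\beta_n\to\alpha$, a cylinder $C\ne\Sigma$, and a root $v$ with $[v]\subsetneq C$. Lemma~\ref{avoid} gives $\xi_0\in\cS(C,\beta_1)$ with $\xi_0(\cN)\cap R^+=\emptyset$. Note that $\xi_0(\Sigma\setminus[v])=R$. For a compact, possibly empty, set $Q\subset[v]$ define
$$
\xi_Q(x)=\begin{cases}\xi_0(x)&\text{if }x\notin[v],\\ \alpha&\text{if }x\in Q,\\ \beta_{n(x)}&\text{if }x\in[v]\setminus Q,\end{cases}
$$
where $n(x)$ is the least $n\ge1$ with $[x|_n]\cap Q=\emptyset$. The function $n(x)$ is locally constant and tends to infinity as $x$ approaches $Q$. Hence $\xi_Q\in\cS_R$. By \eqref{outside},
\begin{equation}\label{xiQ}
E(\xi_Q)\cap Q=E(\alpha)\cap Q,\qquad \dim_P(E(\xi_Q)\setminus Q)\le\lD(R).
\end{equation}

\emph{Step 2: a family of Moran sets.} Choose $\mu'\in\M$ with $\Phi_*(\mu')\ne\alpha$, and put $\mu^{(k)}=(1-1/k)\mu+\mu'/k$. Then $\Phi_*(\mu^{(k)})\ne\alpha$, while $\mu^{(k)}\to\mu$ and $\Delta(\mu^{(k)})\to\uD(R)$. Let $\Omega=\{0,1\}^\N$, and let $\Omega_\infty$ consist of the sequences with infinitely many ones. For $y\in\Omega$, let $K_y\subset[v]$ be the Moran set that uses the measure $\mu^{(1+y_1+\dots+y_j)}$ at step $j$. The condition imposed at each step involves finitely many coordinates of $x$ and $y$, so $\{(y,x):x\in K_y\}$ is compact. Proposition~\ref{moran} gives two cases.
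\begin{itemize}
\item If $y\in\Omega_\infty$, then $K_y\subset E(\alpha)$ and $\dim_HK_y\ge\uD(R)$.
\item If $y\notin\Omega_\infty$, then every point of $K_y$ is generic for some $\mu^{(k)}$, so $K_y\cap E(\alpha)=\emptyset$.
\end{itemize}

\emph{Step 3: the reduction.} Let $B\subset\Omega$ be analytic and not Borel. By Souslin's theorem, $\Omega\setminus B$ is not analytic. Since $\Omega_\infty$ is homeomorphic to $\N^\N$, the set $B$ is the projection of a closed subset of $\Omega\times\Omega_\infty$; see \cite[Section 14]{Ke} for these facts. Let $F$ be the closure of that subset in $\Omega\times\Omega$. Thus $z\in B$ if and only if $(z,y)\in F$ for some $y\in\Omega_\infty$. Put
$$Q_z=\bigcup_{y:\,(z,y)\in F}K_y.$$

The set $\{(z,x):x\in Q_z\}$ is compact. So each $Q_z$ is compact, and $\{z:Q_z\cap[w]\ne\emptyset\}$ is closed for each word $w$. It follows that $z\mapsto\xi_{Q_z}(x)$ is Borel for each $x$. Evaluations generate the Borel $\sigma$-algebra of $\cS_R$, so $z\mapsto\xi_{Q_z}$ is a Borel map.

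By \eqref{xiQ}, \eqref{twosided} and Step 2, both dimensions of $E(\xi_{Q_z})$ equal $\uD(R)$ if $z\in B$, and both equal $\lD(R)$ if $z\notin B$. The set in (3) therefore has preimage $\Omega\setminus B$ under a Borel map, so it is not analytic. \qed

\subsection{Proof of Corollary~\ref{dichotomy}}
Under (1), we have $\lD(R)=\uD(R)$ for every nonempty compact $R\subset L_\Phi$, and $\xi\mapsto\max\D\circ\xi$ is continuous on $C(\Sigma,L_\Phi)$. So \eqref{twosided} gives (2), (3) and (4).

Suppose that (1) fails. By upper semi-continuity there are $\alpha_n\to\alpha$ in $L_\Phi$ with $\sup_n\D(\alpha_n)<\D(\alpha)$. Every nonempty open subset of $R=\{\alpha,\alpha_1,\alpha_2,\dots\}$ contains some $\alpha_n$, so $0\le\lD(R)<\uD(R)$. By Theorem~\ref{triangle}, each of (2), (3) and (4) fails. \qed

\subsection{Proof of Corollary~\ref{polytope}}
If $L$ is a polytope, then $\D$ is continuous on it and Corollary~\ref{dichotomy} applies. Otherwise there are extreme points $\alpha_k$ of $L$ converging to a point $\alpha$, with $\alpha_k\ne\alpha$. It suffices to construct a potential on $\Sigma=\{0,1,2\}^\N$ with $L_\Phi=L$, $\D(\alpha_k)=0$ and $\D(\alpha)>0$.

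Let $X_1\subset\{0,1\}^\N$ be the subshift of balanced sequences, in which the numbers of ones in two subwords of equal length differ by at most $1$. It has zero entropy. The frequency $\rho(x)$ of the digit $1$ exists on $X_1$, takes every value in $[0,1]$, and satisfies $|x_1+\dots+x_n-n\rho(x)|\le1$; see \cite[Chapter 2]{Lo}. Let $X_2=\{0,2\}^\N$, where $\rho=0$. Then $\rho$ is continuous and invariant on $Z=X_1\cup X_2$.

By the Hahn--Mazurkiewicz theorem there is a continuous map $\gamma$ from $[0,1]$ onto $L$ with $\gamma(0)=\alpha$. Extend $\gamma\circ\rho$ to a continuous map $\varphi_0:\Sigma\to L$, using Tietze's theorem and the nearest point projection onto $L$. Take a continuous $\eta:\Sigma\to[0,1]$ with zero set $Z$ and a non-extreme point $c\in L$. Let $\Phi$ be the sequence of Birkhoff sums of $\varphi=(1-\eta)\varphi_0+\eta c$.

Each level set of $\rho$ carries an invariant measure, so $L_\Phi=L$. Since $\varphi=\alpha$ on $X_2$, we have $\D(\alpha)>0$. If $\int\varphi\,d\mu=\alpha_k$, then $\varphi=\alpha_k$ almost everywhere, because $\alpha_k$ is extreme. Outside $Z$ the values of $\varphi$ are not extreme, so $\mu$ is carried by $X_1$. Hence $\D(\alpha_k)=0$. \qed

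\section{Proofs of the results in Section~\ref{geo}}\label{pfgeo}

In each case $\chi^{-1}(E_\Phi(\xi))=E_{\widetilde\Phi}(\xi\circ\chi)$, and $\xi\circ\chi$ has the same range as $\xi$.

\subsection{Proof of Theorem~\ref{repeller}}
By \cite[Proposition 3.1]{BQ} and its proof, $\dim_HB=\dim_H\chi^{-1}(B)$ for all $B\subset J$, and $\chi$ does not increase packing dimension. Now apply Theorem~\ref{bounds}(2) to $\widetilde\Phi$ and $\xi\circ\chi$. \qed

\subsection{Proof of Theorem~\ref{smooth}}
Here $\chi$ is binary expansion and $\psi_n=-n\log2$. The map $\chi$ preserves entropy and both dimensions. As in Wolf's example \cite{W}, the boundary of $L_\Phi$ will contain an infinite polygonal line whose vertices come from periodic orbits.

\emph{Step 1: the potential.} Choose $q$ so large that the subshift $X_q$ of binary sequences without $q$ consecutive ones has entropy greater than $(1-\eps)\log2$. For $k\ge1$, let $O_k\subset\TT$ be the periodic orbit coded by $(1^q0^k)^\infty$. Let $\Lambda$ be the union of $\chi(X_q)$ and the set of accumulation points of $\bigcup_kO_k$. These accumulation points are dyadic rationals. Each point of $O_k$ has a unique binary expansion, and that expansion contains $1^q$. Hence $\Lambda,O_1,O_2,\dots$ are pairwise disjoint, their union $Z$ is compact, and the points of $O_k$ are isolated in $Z$.

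Choose $C^\infty$ functions $b_k:\TT\to[0,1]$ with pairwise disjoint supports, such that $b_k=1$ near $O_k$ and $Z\cap\operatorname{supp}b_k=O_k$. Choose a $C^\infty$ function $\omega\ge0$ with zero set $Z$. The closure of $\{0<b_k<1\}$ is disjoint from $Z$, so $\omega\ge c_k$ on it for some $c_k>0$. Let $t_k$ decrease strictly to $0$, so fast that $t_k^2<c_k$, $t_k\le2^{-k}$, and $f=\sum_kt_kb_k$ converges in $C^\infty$. Put
$$
\varphi=(f,f^2+\omega),\qquad\alpha_k=(t_k,t_k^2),\qquad R=\{0\}\cup\bigcup_{k\ge1}[\alpha_{k+1},\alpha_k].
$$
Then $\varphi=\alpha_k$ on $O_k$ and $\varphi=0$ on $\Lambda$. So $R\subset L_\Phi$ and $\D(0)>1-\eps$.

\emph{Step 2: the spectrum vanishes on $R\setminus\{0\}$.} Consider
$$
H_k=(f-t_k)(f-t_{k+1})+\omega=\varphi_2-(t_k+t_{k+1})\varphi_1+t_kt_{k+1}.
$$
If $t_{k+1}<f(x)<t_k$, then $0<b_j(x)<1$ for some $j\le k$. In that case $\omega(x)\ge c_j>t_k^2$, and so $H_k(x)>0$. At all other points both $(f-t_k)(f-t_{k+1})$ and $\omega$ are nonnegative. Thus $H_k\ge0$, with equality exactly on $O_k\cup O_{k+1}$. If $\int\varphi\,d\mu\in[\alpha_{k+1},\alpha_k]$, then $\int H_k\,d\mu=0$. So $\mu$ has finite support and zero entropy.

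\emph{Step 3: the target.} Define $\gamma:[0,1]\to R$ by $\gamma(0)=0$, and by letting $\gamma$ run along the segment from $\alpha_{k+1}$ to $\alpha_k$ on $[1/(k+1),1/k]$. Use for this a rescaled copy of one fixed increasing $C^\infty$ function whose derivatives all vanish at both endpoints. On this interval the $j$-th derivative of $\gamma$ is $O(k^{2j}2^{-k})$, so $\gamma$ is $C^\infty$.

Lemma~\ref{thin}, applied to a measure realizing $\D(0)=\uD(R)$ and to a long root, gives a compact set $K\subsetneq\TT$ contained in $E_\Phi(0)$, with $\dim_HK=s$ and $\dim_PK=t$. Let $\eta$ be a $C^\infty$ map from $\TT$ onto $[0,1]$ with zero set $K$, and put $\xi=\gamma\circ\eta$. Then $\xi(\TT)=R$ and $K\subset E_\Phi(\xi)$. By Step 2 and Proposition~\ref{upper}, $\dim_P(E_\Phi(\xi)\setminus K)\le0$. \qed

\subsection{Proof of Theorem~\ref{sponge}}
The function $\Delta$ is now affine and upper semi-continuous. So $\D$ is concave and upper semi-continuous on $L_\Phi$, and hence continuous there if $L_\Phi$ is a polytope \cite{GKR}. It therefore suffices to prove the two inequalities. We work on $\Sigma$, write $\xi$ for $\xi\circ\chi$ and $\pi$ for $\widetilde\Phi_*$, and estimate $\dim_H\chi(E(\xi))$.

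For an integer $n$ put $n_i=\lfloor\theta_in\rfloor$ for $1\le i\le r+1$, and define the approximate cube
$$
Q_n(x)=\{y\in\Sigma:\ \tau_iy_k=\tau_ix_k\text{ for }1\le i\le r\text{ and }n_{i+1}<k\le n_i\}.
$$
Distinct cubes of order $n$ are sent by $\chi$ into distinct boxes of a grid whose sides $m_i^{-n_i}$ are comparable to $e^{-n}$. So a ball of radius $e^{-n}$ meets the images of a bounded number of them.

\subsubsection{The lower bound}
Consider the compact set
$$
Z=\{z=(\mu,h_1,\dots,h_r):\ \mu\in\M,\ 0\le h_i\le h(\tau_i\mu)\}.
$$
We need a version of Lemma~\ref{blocks}. We claim that there are $n_0$, a sequence $\eps_n\to0$, and probability vectors $P_n^z$ on $\A^n$, for $n\ge n_0$ and $z\in Z$, such that:
\begin{itemize}
\item[(a)] $\|\delta_{x,n}-\mu\|\le\eps_n$ whenever $P_n^z(x|_n)>0$;
\item[(b)] for each $i$, every atom of $\tau_iP_n^z$ has mass at most $e^{-n(h_i-\eps_n)}$.
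\end{itemize}

Fix $z$ and $\eps>0$. Concatenate independent words of length $k$, each distributed according to $\mu$, and average the resulting measure over $k$ shifts. This gives an ergodic measure $\mu'$ with $h(\tau_i\mu')\ge h(\tau_i\mu)$ for all $i$, and $\|\mu'-\mu\|<\eps/2$ if $k$ is large. Consider the words $w\in\A^n$ such that $\|\delta_{x,n}-\mu\|\le\eps$ on $[w]$ and $(\tau_i\mu')[\tau_iw]\le\frac12e^{-n(h_i-\eps)}$ for all $i$. By the Birkhoff and Shannon--McMillan--Breiman theorems, their total $\mu'$-mass is at least $1/2$ for large $n$. Conditioning $\mu'$ on these words gives (a) and (b) with $\eps$ in place of $\eps_n$. Using a finite $\eps$-net of $Z$, we get (a) and (b) with $2\eps$ for all $z$ and all $n\ge n(\eps)$. The claim follows.

Let $[v]$ be a cylinder on which $\D\circ\xi\ge s\ge0$. It suffices to show that $\dim_H\chi(E(\xi))\ge s$. Apply Lemma~\ref{selection} to
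$$
\Gamma=\Big\{(x,z)\in[v]\times Z:\ \pi(\mu)=\xi(x),\ \sum_i(\theta_i-\theta_{i+1})h_i\ge s\Big\}.
$$
With $\ell_j$ and $N_j$ as before, put $z_j(x)=z_{x|_{N_{j-1}}}$. Let $\nu$ be the law of $x=vw_1w_2\cdots$, where $w_j$ has conditional distribution $P_{\ell_j}^{z_j(x)}$ given the preceding words. By (a) and the computation in Proposition~\ref{moran}(1), $\nu$-almost every $x$ is generic for the first component of $z(x)$. So $\nu(E(\xi))=1$.

Fix $\eps>0$. For an integer $j_0$ and rationals $c_i$ with $\sum_i(\theta_i-\theta_{i+1})c_i\ge s-\eps$, consider
$$
B=\{x\in E(\xi)\cap[v]:\ h_i(z_j(x))\ge c_i\text{ for all }i\text{ and all }j\ge j_0\}.
$$
Since $z_j(x)\to z(x)$, these countably many Borel sets cover $E(\xi)\cap[v]$. Fix one with $\nu(B)>0$, and let $Q$ be an approximate cube of order $n$.

Suppose that $j\ge j_0$ and $(N_{j-1},N_j]\subset(n_{i+1},n_i]$. Membership of $B\cap Q$ requires that $h_i(z_j(x))\ge c_i$ and that $\tau_iw_j$ be a prescribed word. By (b), the conditional probability of this event given $w_1,\dots,w_{j-1}$ is at most $e^{-\ell_j(c_i-\eps_{\ell_j})}$. The positions up to $n_1$ not covered by such blocks number $O(\sqrt n)$. Multiplying the conditional bounds gives
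$$
\nu(B\cap Q)\le\exp\Big(-\sum_i(n_i-n_{i+1})c_i+o(n)\Big)\le e^{-(s-\eps)n+o(n)},
$$
uniformly in $Q$. The mass distribution principle, applied to the image of $\nu|_B$ under $\chi$, yields $\dim_H\chi(B)\ge s-\eps$.

\subsubsection{The upper bound}
We use the averaging over scales that goes back to McMullen and to Kenyon and Peres \cite{KP}. Let $t>\uD(R)$; we may assume that $E(\xi)\neq\emptyset$. For a probability measure $\sigma$ on $\Sigma$, let $H_i^k(\sigma)$ be the conditional entropy of $\tau_ix_{k+1}$ given $\tau_i(x|_k)$. This is a continuous concave function of $\sigma$. On $\M$, the functions $\Delta^k=\sum_i(\theta_i-\theta_{i+1})H_i^k$ decrease to $\Delta$ as $k\to\infty$. Since $V(x)$ is compact, $E(\xi)$ is covered by the sets
$$B_k=\{x:\Delta^k<t\text{ on }V(x)\},\qquad k\ge1.$$
We fix $k$ and show that $\dim_H\chi(B_k)\le t$.

Let $x\in B_k$. Put $F_i(a)=H_i^k(\delta_{x,\lfloor a\rfloor})$ for $a\ge1$ and $F_i(a)=0$ for $0\le a<1$, and let
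$$
G(a)=\sum_i\big(\theta_iF_i(\theta_ia)-\theta_{i+1}F_i(\theta_{i+1}a)\big).
$$
The $F_i$ are bounded and $da/a$ is invariant under dilations, so as $b\to\infty$,
$$
\int_1^bG(a)\,\frac{da}a=\int_1^b\Delta^k(\delta_{x,\lfloor a\rfloor})\,\frac{da}a+O(1).
$$
Hence $\liminf_{a\to\infty}G(a)\le\max_{V(x)}\Delta^k<t$. The same holds along the integers, because $G(a)-G(\lfloor a\rfloor)\to0$ by uniform continuity of the $H_i^k$. By concavity, we conclude that for infinitely many $n$,
\begin{equation}\label{goodscale}
\sum_{i:\,n_i>n_{i+1}}(n_i-n_{i+1})\,H_i^k\big(\delta_{T^{n_{i+1}}x,\;n_i-n_{i+1}}\big)\le nG(n)+O(1)\le tn .
\end{equation}

It remains to count cubes. For a given $l$, the distribution of the first $k+1$ letters under $\tau_i\delta_{y,l}$ takes only polynomially many values (in $l$) as $y$ varies. Fix one of these distributions, and consider the Markov kernel of order $k$ that it defines. Given its first $k$ letters, each corresponding word $\tau_i(y|_{l+k})$ has probability exactly $\exp(-lH_i^k(\delta_{y,l}))$ under this kernel. So there are at most $(\#\A)^k\exp(lH_i^k(\delta_{y,l}))$ such words.

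Apply this to each interval $(n_{i+1},n_i]$. The points for which the left-hand side of \eqref{goodscale} is at most $tn$ lie in at most $n^{O(1)}e^{tn}$ approximate cubes of order $n$. Every point of $B_k$ lies in one of these cubes for infinitely many $n$. Since $\sum_nn^{O(1)}e^{tn}e^{-t'n}<\infty$ for every $t'>t$, we obtain $\dim_H\chi(B_k)\le t$. \qed

\end{document}
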